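\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{klthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Virtual Braids and a Three--Move\\ Markov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine exactly which moves are needed in the Markov Theorem for virtual braids. Every oriented virtual link is the closure of a virtual braid, and a Markov Theorem is a list of moves connecting any two braids with isotopic closures. For classical braids, Lambropoulou and Rourke \cite{LR} showed that the $L$--moves alone suffice, so that conjugation may be omitted.

\bigbreak

Two lists are known in the virtual case. Kamada \cite{Ka} uses conjugation, the three right stabilizations, and a right and a left exchange move. Kauffman and Lambropoulou \cite{KL} use real conjugation and five virtual analogues of the $L$--move, called $L_v$--moves: the virtual one, the right positive and right negative ones, and the right and left under--threaded ones. They conjectured that real conjugation cannot be obtained from the $L_v$--moves \cite[Conjecture~1]{KL}. Their list has since been the basis of Markov Theorems for free links, virtual trivalent graphs and twisted links \cite{MW,CDPS,XD}. The only independence results that we know of are due to Kamada \cite{Ka}: neither the exchange moves nor the left real stabilizations follow from conjugation and right stabilizations. The analogous question for oriented Reidemeister moves was studied by Polyak \cite{Po}.

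\bigbreak

We show that the conjecture is false, and that \emph{three} $L_v$--moves suffice, with no conjugation of any kind. One may take the right positive move, the left positive move and a single threaded move (Theorem~\ref{three}). In particular, the virtual $L_v$--move is itself redundant. The number three cannot be lowered, even if conjugation and arbitrary local moves are allowed (Theorem~\ref{lower}).

More generally, when signs and sides are distinguished there are nine $L_v$--moves with at most one thread, and we decide for every set of them whether it gives a Markov Theorem (Theorem~\ref{class}). There are exactly $22$ minimal such sets. Four sets of three moves meet the natural necessary conditions and still fail. We detect them with a first order deformation of the Burau representation in characteristic $3$.

\bigbreak

In Section~2 we put the moves in algebraic form. In Section~3 we state the classification and prove its positive half, starting from the theorem of \cite{KL}. Section~4 contains the invariants that prove the negative half. In Section~5 we shorten the algebraic Markov Theorems of \cite{KL} and \cite{Ka}. In Section~6 we give the classification for flat virtual braids, where two moves suffice, and we remove conjugation from the $L$--move theorem for welded braids.

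\section{Virtual Braids}

The virtual braid group $VB_n$ is generated by the real crossings $\sigma_1,\dots,\sigma_{n-1}$ and the virtual crossings $v_1,\dots,v_{n-1}$. The former satisfy Artin's relations, the latter satisfy the relations of the symmetric group, and
$$\sigma_iv_j=v_j\sigma_i\quad(|i-j|>1),\qquad v_i\sigma_{i+1}v_i=v_{i+1}\sigma_iv_{i+1}.$$
A word is read from the top of the braid to the bottom. Braids are always group elements, so braid isotopy is not counted as a move. The letters $\gamma,\delta,\eps$ denote signs $\pm1$.

\subsection{Braids with Named Positions}

Since we shall insert strands in the middle of a braid, it is convenient not to renumber the endpoints. For a finite nonempty set $I\subset\mathbb R$ of \emph{positions}, let $VB_I$ be the group of virtual braids with endpoints at $I$. We identify it with $VB_{|I|}$ by listing $I$ in increasing order.

For distinct $a,b\in I$, let $v_{ab}=v_{ba}$ be the transposition of $a$ and $b$, made of virtual crossings. Let $\sigma_{ab}$ be the braid that carries $a$ and $b$ virtually to the first and the second place, performs $\sigma_1$, and then undoes the virtual crossings (compare \cite{BP}). Thus $a$ is the left position of the crossing and $b$ is its right position. This is well defined because $\sigma_1$ commutes with $v_3,v_4,\dots$, and we have $\sigma_{i,i+1}=\sigma_i$. The defining relations give three rules. Conjugation by $v_{ab}$ interchanges the letters $a$ and $b$ in a word. Words with no position in common commute. Finally, for distinct $a,b,c$,
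\begin{equation}\label{braid}
\sigma_{ab}^{\gamma}\,\sigma_{bc}^{\eps}\,\sigma_{ab}^{-\gamma}=\sigma_{bc}^{-\gamma}\,\sigma_{ab}^{\eps}\,\sigma_{bc}^{\gamma}.
\end{equation}
If $I\subset J$, a word in $VB_I$ may be read in $VB_J$. This is the homomorphism that adds vertical strands crossing the rest of the braid virtually.

\subsection{The Nine $L_v$--moves}

\begin{defn}\label{moves}
Let $\alpha,\beta\in VB_I$ and $z\notin I$. An \emph{$L_v$--move} with new position $z$ replaces $\alpha\beta$ by $\alpha w\beta\in VB_{I\cup\{z\}}$, where $w$ is one of the following words, with $a,b\in I$ and $a\neq b$:
$$\begin{array}{lll}
V & \text{virtual} & w=v_{az},\\[2pt]
R^{\eps} & \text{right real} & w=\sigma_{az}^{\eps},\\[2pt]
L^{\eps} & \text{left real} & w=\sigma_{za}^{\eps},\\[2pt]
T_R^{\delta} & \text{right threaded}\quad & w=\sigma_{bz}^{\delta}\,v_{ab}\,\sigma_{bz}^{-\delta},\\[2pt]
T_L^{\delta} & \text{left threaded} & w=\sigma_{zb}^{\delta}\,v_{ab}\,\sigma_{zb}^{-\delta}.
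\end{array}$$
Each move is understood to include its inverse, which \emph{removes} $z$.
\end{defn}

These are the moves of \cite[Definitions 2, 3, 4]{KL}. The new pair of strands lies on the vertical line at $z$ and crosses $\alpha$ and $\beta$ virtually. For consecutive positions the words $w$ are the configurations $v_i$, $\sigma_i^{\eps}$, $\sigma_{i+1}^{\delta}v_i\sigma_{i+1}^{-\delta}$ and $\sigma_i^{\delta}v_{i+1}\sigma_i^{-\delta}$ drawn there. The general case reduces to this one, since a braid isotopy carries the arcs at $a$ and $b$ virtually to the line $z$ and back. The basic move and the left and right virtual moves of \cite{KL} are all of type $V$. The under--threaded moves are $T_R^-$ and $T_L^+$, and the over--threaded moves are $T_R^+$ and $T_L^-$. All nine moves preserve the isotopy class of the closure.

A collection of moves is \emph{complete} if any two virtual braids with isotopic closures are connected by a finite sequence of these moves. We shall use the following result.

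\begin{klthm}[Kauffman and Lambropoulou {\cite[Theorem~2]{KL}}]
Real conjugation together with $V,\ R^+,\ R^-,\ T_R^-,\ T_L^+$ is complete.
\end{klthm}

\begin{rem}\label{sym}
The groups $VB_I$ have two automorphisms fixing the $v_{ab}$ that we shall need. The \emph{mirror} $\sigma_{ab}\mapsto\sigma_{ab}^{-1}$ changes the signs in Definition~\ref{moves}. The \emph{reflection} $\sigma_{ab}\mapsto\sigma_{ba}$ interchanges left and right; up to a virtual conjugation it is $\sigma_i\mapsto\sigma_{n-i}$, $v_i\mapsto v_{n-i}$. Both permute the nine moves and respect conjugacy. By the theorem just quoted, they preserve the relation of having isotopic closures, and so they take complete sets to complete sets.
\end{rem}

\section{The Three--Move Markov Theorem}

\begin{thm}[Three--move Markov Theorem for virtuals]\label{three}
Two virtual braids have isotopic closures if and only if they are connected by a finite sequence of the following moves:
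\begin{itemize}
\item[(i)] Right positive $L_v$--moves $R^+$
\item[(ii)] Left positive $L_v$--moves $L^+$
\item[(iii)] Right under--threaded $L_v$--moves $T_R^-$.
\end{itemize}
\end{thm}

This is one case of the following classification.

\begin{thm}[Classification of complete sets]\label{class}
A set $S$ of $L_v$--moves is complete if and only if it satisfies the three conditions below.
\begin{itemize}
\item[(a)] $S$ meets both $\{R^+,L^-\}$ and $\{R^-,L^+\}$.
\item[(b)] $S$ contains a right real move and a left threaded move, or a left real move and a right threaded move.
\item[(c)] $S$ is none of the four sets $\{R^+,R^-,T_L^{\delta}\}$, $\{L^+,L^-,T_R^{\delta}\}$.
\end{itemize}
If $S$ is not complete, it remains so when real and virtual conjugation are added.
\end{thm}

In this section we prove that the conditions are sufficient. We begin by disproving Conjecture~1 of \cite{KL}.

\begin{lem}\label{conj}
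Every conjugation, real or virtual, is a composition of moves $V$.
\end{lem}

\begin{proof}
It is enough to connect $\alpha\beta$ to $\beta\alpha$ for $\alpha,\beta\in VB_I$. Choose a new position $a'$ just to the right of each $a\in I$. Let $\alpha',\beta'$ be the copies of $\alpha,\beta$ on the new positions, and let $\pi=\prod_{a\in I}v_{aa'}$. Then $|I|$ moves $V$ take $\alpha\beta$ to
$$\alpha\pi\beta=\pi\alpha'\beta=\pi\beta\alpha'=\beta'\pi\alpha'.$$
In the last word each $a\in I$ occurs only in the factor $v_{aa'}$, so it can be removed by $V$. What remains is $\beta'\alpha'$, that is, $\beta\alpha$.
\end{proof}

Virtual conjugation was obtained in \cite[Lemma~1]{KL}, following a classical argument of H\"aring-Oldenburg. The computation above is the braid form of the familiar proof that a trace in a symmetric monoidal category is cyclic.

\subsection{Local Equivalence}

Our main task is to derive $V$ from the other moves. Until this is done we may not conjugate, and so we work inside a fixed part of the braid. Fix a set $S$ of $L_v$--moves.

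\begin{defn}
A \emph{pattern} is a braid each of whose positions is declared \emph{open} or \emph{closed}. For patterns with the same open positions we write $w\equiv w'$ if they are connected by moves of $S$ that create or remove closed positions, and by renamings of closed positions.
\end{defn}

In the formulas of this section $a,b,c$ are open and $\ell,r,z$ are closed. The closed positions of a pattern are those that are written in the formula.

If $w\equiv w'$, then $uwu'\equiv uw'u'$ for all words $u,u'$ not involving the closed positions of $w$ and $w'$. Indeed, we can rename the closed positions of the intermediate patterns so that they avoid $u$ and $u'$. An equivalence also remains valid if we add open positions, or declare some open positions closed. We use these substitution rules without comment.

In particular, the classes of patterns with given open positions form a monoid, in which we multiply after renaming the closed positions of the factors apart. Put
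$$\eta_a=v_{az}.$$
Each occurrence of $\eta_a$ has its own closed position. It commutes with every pattern not involving $a$.

\begin{lem}\label{local}
Let $w$ be one of the words of Definition~\ref{moves}, with $z$ closed and with open positions $a$, or $a$ and $b$ for a threaded move. If $w\equiv1$, then the corresponding move is a composition of moves of $S$.
\end{lem}

\begin{proof}
Take a chain of patterns from $1$ to $w$. A renaming carries a move of $S$ to a move of $S$. Hence, choosing an unused name whenever a position is created, we obtain a chain without renamings from $1$ to a renamed copy of $w$. Given $\alpha,\beta\in VB_I$ and $z\notin I$, apply one injective renaming to all the closed positions of this chain, so that they avoid $I$ and the surviving one is $z$. Now multiply every term by $\alpha$ on the left and by $\beta$ on the right.
\end{proof}

\begin{lem}\label{calc}
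Suppose that $R^{\eps},T_L^{\delta}\in S$. Then:
\begin{itemize}
\item[(i)] $\sigma_{\ell a}^{-\eps}\equiv\eta_a$.
\item[(ii)] $\sigma_{br}^{\gamma}v_{ab}\sigma_{br}^{-\gamma}\equiv\eta_a$, or equivalently $\sigma_{br}^{\gamma}\sigma_{ar}^{-\gamma}\equiv\eta_av_{ab}$, for both signs $\gamma$.
\item[(iii)] $\sigma_{ab}^{\delta}\,\eta_b\equiv\eta_a^2\,\sigma_{ab}^{\delta}$ \ and \ $\sigma_{ab}^{-\delta}\,\eta_b\equiv\eta_a\,\sigma_{ab}^{-\delta}\,\eta_a$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\sigma_{\ell p}^{\delta}v_{pq}\sigma_{\ell p}^{-\delta}=\sigma_{\ell p}^{\delta}\sigma_{\ell q}^{-\delta}v_{pq}$, the move $T_L^{\delta}$ says that
\begin{equation}\label{T}
\sigma_{\ell p}^{\delta}\,\sigma_{\ell q}^{-\delta}\equiv v_{pq}.
\end{equation}

(i) In \eqref{T} take $\{p,q\}=\{a,r\}$, ordered so that $\sigma_{\ell r}$ has exponent $\eps$. The right side is $\eta_a$. On the left side we remove $r$ by $R^{\eps}$ and obtain $\sigma_{\ell a}^{-\eps}$.

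(ii) Take $\{p,q\}=\{a,b\}$, ordered so that $\sigma_{\ell b}$ has exponent $\eps$. By \eqref{T},
$$\sigma_{br}^{\gamma}\,v_{ab}\,\sigma_{br}^{-\gamma}\equiv\sigma_{br}^{\gamma}\,\sigma_{\ell p}^{\delta}\,\sigma_{\ell q}^{-\delta}\,\sigma_{br}^{-\gamma}.$$
The factor $\sigma_{\ell a}^{-\eps}$ commutes with $\sigma_{br}$. So the right side is the product, in one order or the other, of $\sigma_{\ell a}^{-\eps}$ and
$$\sigma_{br}^{\gamma}\,\sigma_{\ell b}^{\eps}\,\sigma_{br}^{-\gamma}=\sigma_{\ell b}^{-\gamma}\,\sigma_{br}^{\eps}\,\sigma_{\ell b}^{\gamma},$$
where we used \eqref{braid}. Now $r$ occurs only once, and we remove it by $R^{\eps}$. The two factors $\sigma_{\ell b}^{\mp\gamma}$ cancel, leaving $\sigma_{\ell a}^{-\eps}\equiv\eta_a$.

(iii) We use \eqref{T} to create $\ell$, and then (ii), with $\ell$ in place of $b$:
\begin{align*}
\sigma_{ab}^{\delta}v_{br}&=v_{br}\sigma_{ar}^{\delta}
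\equiv\sigma_{\ell b}^{\delta}\,\sigma_{\ell r}^{-\delta}\sigma_{ar}^{\delta}
\equiv\sigma_{\ell b}^{\delta}\,\eta_av_{a\ell}
=\eta_a\,v_{a\ell}\,\sigma_{ab}^{\delta},\\
\sigma_{ab}^{-\delta}v_{br}&=v_{br}\sigma_{ar}^{-\delta}
\equiv\sigma_{\ell r}^{\delta}\sigma_{\ell b}^{-\delta}\sigma_{ar}^{-\delta}
=\sigma_{\ell r}^{\delta}\sigma_{ar}^{-\delta}\,\sigma_{\ell b}^{-\delta}
\equiv\eta_av_{a\ell}\,\sigma_{\ell b}^{-\delta}
=\eta_a\,\sigma_{ab}^{-\delta}\,v_{a\ell}.
\end{align*}
At the two ends of each line we have $v_{br}=\eta_b$ and $v_{a\ell}=\eta_a$.
\end{proof}

Part (i) is a braid version of \"Ostlund's relation between two kinds of kinks; see \cite{Po}. The proof of (ii) resembles the usual derivation of the classical exchange move from the Markov moves.

\begin{lem}\label{inv}
If $R^{\eps},T_L^{\delta}\in S$, then $\eta_a$ is invertible in the monoid of patterns with open positions $a,b$.
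\end{lem}

\begin{proof}
Create $r$ by $R^{\eps}$ and then $\ell$ by $T_L^{\delta}$:
$$1\equiv\sigma_{ar}^{\eps}\equiv\sigma_{\ell b}^{\delta}\,v_{br}\,\sigma_{\ell b}^{-\delta}\,\sigma_{ar}^{\eps}
=\sigma_{\ell b}^{\delta}\,v_{br}\,\sigma_{ar}^{\eps}\,\sigma_{\ell b}^{-\delta}
=\sigma_{\ell b}^{\delta}\,(\sigma_{ab}^{\eps}\,\eta_b)\,\sigma_{\ell b}^{-\delta}.$$
By Lemma~\ref{calc}(iii), the bracket is equivalent to a pattern beginning with $\eta_a$, whether $\eps=\delta$ or $\eps=-\delta$. As $\eta_a$ commutes with $\sigma_{\ell b}$, it has a right inverse.

Reading words backwards fixes $\sigma_{pq}$, $v_{pq}$ and $\eta_a$, and it reverses products. It turns the relation $\equiv$ of the set $\{R^{\eps},T_L^{-\delta}\}$ into that of $\{R^{\eps},T_L^{\delta}\}$. The first paragraph, applied to the former set, therefore gives a left inverse.
\end{proof}

\begin{lem}\label{virt}
Suppose that $R^{\eps},T_L^{\delta}\in S$, and that $S$ contains a move outside $\{R^+,R^-,T_L^{\delta}\}$. Then $V$ is a composition of moves of $S$.
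\end{lem}

\begin{proof}
It suffices to prove $\eta_a\equiv1$ with open positions $a,b,c$. For then we multiply both sides by $\sigma_{ab}^{\eps}\sigma_{ac}^{\eps}$, close $b$ and $c$, and remove them by $R^{\eps}$. This gives $\eta_a\equiv1$ with the single open position $a$, and Lemma~\ref{local} applies.

If $S$ contains $V$, $L^{-\eps}$ or some $T_R^{\gamma}$, then $\eta_a\equiv1$ by definition, by Lemma~\ref{calc}(i) or by Lemma~\ref{calc}(ii), respectively. In the two remaining cases we show that $\eta_a^2\equiv\eta_a$, which is enough by Lemma~\ref{inv}.

Suppose that $T_L^{-\delta}\in S$. Then Lemma~\ref{calc}(iii) holds for both values of $\delta$, so
$$\eta_a^2\,\sigma_{ab}\equiv\sigma_{ab}\,\eta_b\equiv\eta_a\,\sigma_{ab}\,\eta_a.$$
Cancelling $\eta_a$ in the outer terms, we see that $\eta_a$ commutes with $\sigma_{ab}$. Hence $\eta_b\equiv\eta_a^2$. This holds for any two distinct open positions, and so $\eta_a\equiv\eta_c^2\equiv\eta_b\equiv\eta_a^2$.

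Suppose that $L^{\eps}\in S$. We compute $\sigma_{ar}^{-\eps}$ in two ways, each time creating $\ell$ by $L^{\eps}$. First, by Lemma~\ref{calc}(ii),
$$\sigma_{ar}^{-\eps}\equiv\sigma_{\ell r}^{\eps}\,\sigma_{ar}^{-\eps}\equiv\eta_av_{a\ell}=\eta_a^2.$$
Second, by \eqref{braid}, Lemma~\ref{calc}(ii) and $T_L^{\delta}$,
$$\sigma_{ar}^{-\eps}\equiv\sigma_{br}^{-\delta}\sigma_{\ell b}^{\eps}\sigma_{br}^{\delta}\,\sigma_{ar}^{-\eps}
=\sigma_{\ell b}^{\delta}\,\sigma_{br}^{\eps}\sigma_{ar}^{-\eps}\,\sigma_{\ell b}^{-\delta}
\equiv\eta_a\,\sigma_{\ell b}^{\delta}v_{ab}\sigma_{\ell b}^{-\delta}\equiv\eta_a.$$
Thus $\eta_a^2\equiv\eta_a$ in this case too.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{class}, sufficiency]
Let $S$ satisfy (a), (b) and (c), and let $\overline S$ be the set of those $L_v$--moves that are compositions of moves of $S$. By (b) and Remark~\ref{sym} we may assume that $R^{\eps},T_L^{\delta}\in S$. By (a) and (c), $S$ is not contained in $\{R^+,R^-,T_L^{\delta}\}$. So $V\in\overline S$ by Lemma~\ref{virt}.

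Now apply Lemmas~\ref{local} and \ref{calc} to $\overline S$, for which $\eta_a\equiv1$, and to its reflection. For all signs $\eps',\delta'$ we obtain
\begin{align*}
R^{\eps'},\,T_L^{\delta'}\in\overline S\ &\Longrightarrow\ L^{-\eps'},\,T_R^+,\,T_R^-\in\overline S,\\
L^{\eps'},\,T_R^{\delta'}\in\overline S\ &\Longrightarrow\ R^{-\eps'},\,T_L^+,\,T_L^-\in\overline S.
\end{align*}
Using the first implication and then the second, we find that $\overline S$ contains the four threaded moves. By (a) it then contains the four real moves. Conjugation follows from $V$ by Lemma~\ref{conj}. Hence $S$ is complete, by the theorem of Kauffman and Lambropoulou. This also proves Theorem~\ref{three}.
\end{proof}

\section{Invariants of Incomplete Sets of Moves}

We now construct invariants of conjugation and of some of the $L_v$--moves that are not invariants of the closure. The first two account for condition (b), and the third accounts for (a) and (c).

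\subsection{Weighted Seifert Circles}

\begin{lem}\label{seifert}
Conjugation together with $V,R^{\pm},L^{\pm}$ is not complete.
\end{lem}

\begin{proof}
Replace each real crossing of a braid word $\beta$ by two vertical arcs, keep the virtual crossings, and close up. The resulting closed curves are the Seifert circles. We weight them in the free abelian group on the components of the closure of $\beta$. If the top left and top right arcs of a real crossing lie on the components $x$ and $y$, the left vertical arc receives $0$ and the right one receives $x-y$. Let $\nu(\beta)$ be the number of Seifert circles of nonzero total weight.

In $\sigma_i^{\eps}\sigma_i^{-\eps}$ the weights cancel. On either side of $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$, with components $x_1,x_2,x_3$ at the top, the three vertical lines receive $0$, $x_1-x_3$ and $x_1-x_3$. The other relations, conjugation and $V$ do not affect the weighted circles. A real $L_v$--move adds a crossing with $x=y$ and a circle of weight $0$. So $\nu$ is invariant under all the moves in the statement.

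The braid $\beta=\sigma_1v_1\sigma_3v_3\in VB_4$ has four components and two Seifert circles, and $\nu(\beta)=2$. Let $\beta'=\beta\,\sigma_{z3}v_{23}\sigma_{z3}^{-1}$, obtained by $T_L^+$. It also has two Seifert circles, one through the positions $1,2,3,4$ and one at $z$. The latter has weight $0$, so $\nu(\beta')\le1$.
\end{proof}

\subsection{Positive Colorings}

Let $f:X^2\to X^2$ be a bijection satisfying the braid relation, written $f(x,y)=(x',y')$. Then $VB_I$ acts on $X^I$ on the right. Virtual crossings permute the colors, and a positive crossing with colors $x,y$ at the top has colors $x',y'$ at the bottom. We call $(x,x')$ its \emph{left colors} and $(y,y')$ its \emph{right colors}. A \emph{coloring} of $\beta$ is a fixed point $e\in X^I$ of $\beta$. The colorings of $\alpha\beta$ and of $\beta\alpha$ correspond under $e\mapsto e\alpha$.

In this subsection $X$ is the set of positive real numbers, and $f$ is defined by
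\begin{equation}\label{pos}
y=\frac{x'}{1+x},\qquad y'=\frac{x}{1+x'}.
\end{equation}
This is Rump's formula for the Yang--Baxter map of a radical ring \cite{Ru2}. On the positive reals it is nondegenerate on one side only, a phenomenon found in \cite{Ru1}.

The equations \eqref{pos} are symmetric in the primed and unprimed letters. So $f$ is an involution, and we treat positive and negative crossings alike. For the braid relation, use on $X^n$ the coordinates
$$p_i=e_i\prod_{j<i}(1+e_j),\qquad\text{so that}\qquad e_i=\frac{p_i}{1+p_1+\dots+p_{i-1}}.$$
In these coordinates $\sigma_i$ simply interchanges $p_i$ and $p_{i+1}$, and at this crossing $x'/x=p_{i+1}/p_i$.

\begin{lem}\label{positive}
Conjugation together with $V,R^{\pm},T_R^{\pm}$ is not complete.
\end{lem}

\begin{proof}
For a coloring $e$ of a braid word $\beta$, let $\theta(\beta,e)$ be the number of real crossings with $x'=2x$ minus the number with $x=2x'$. The two crossings of $\sigma_i^{\eps}\sigma_i^{-\eps}$ have reciprocal ratios $x'/x$. The two sides of the braid relation have the same three ratios, as the coordinates $p_i$ show. Hence the set
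$$\Theta(\beta)=\{\theta(\beta,e):e\text{ is a coloring of }\beta\}$$
depends only on the conjugacy class of $\beta$. It is clearly unchanged by $V$.

At the new crossing of a move $R^{\eps}$ we must have $y=y'$. By \eqref{pos} this means $x(1+x)=x'(1+x')$, that is, $x=x'$ and $y=x/(1+x)$. So the colorings before and after the move correspond, with the same $\theta$.

The map $(x,x')\mapsto(y,y')$ of \eqref{pos} commutes with the interchange of the two entries. It is injective, since $x(1-yy')=y'(1+y)>0$ and $x'=y(1+x)$. Consequently:
\begin{quote}
$(*)$ if one crossing has left colors $(x,x')$ and right colors $(y,y')$, then another has right colors $(y',y)$ exactly when it has left colors $(x',x)$. In that case their contributions to $\theta$ cancel.
\end{quote}
In a coloring, the two crossings of $\sigma_{bz}^{\delta}v_{ab}\sigma_{bz}^{-\delta}$ have right colors of this form. By $(*)$, the colors $x$ at $b$ and $x'$ at $a$ leave the word as they entered it. Conversely, any $x$ and $x'$ determine a unique admissible color at $z$. So $\Theta$ is invariant under $T_R^{\delta}$.

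Now observe that $f$ takes
\begin{align*}
(2+2\sqrt2,\ 3-2\sqrt2)&\longmapsto(1,\ 1+\sqrt2),\\
(\sqrt2-1,\ 1)&\longmapsto(\sqrt2,\ 3-2\sqrt2),\\
(1+\sqrt2,\ \sqrt2)&\longmapsto(2+2\sqrt2,\ \sqrt2-1).
\end{align*}
The same six distinct numbers occur on both sides. They give a coloring of $\beta=\sigma_1\sigma_3\sigma_5\pi\in VB_6$, where $\pi$ is the virtual permutation that returns each color to its initial place. Only the third crossing contributes to $\theta$, and $1\in\Theta(\beta)$. The closure of $\beta$ is a knot with six edges between real crossings, colored in turn by
$$3-2\sqrt2,\quad1,\quad\sqrt2,\quad2+2\sqrt2,\quad1+\sqrt2,\quad\sqrt2-1.$$

For each of the six positions $a$, append to $\beta$ a word $\sigma_{z_1a}\sigma_{z_2z_1}\sigma_{z_3z_2}\sigma_{z_4z_3}$ with four new positions. The resulting braid $\beta'$ is obtained from $\beta$ by moves $L^+$. Take any coloring of $\beta'$. Working from $z_4$ towards $a$, we find that each new crossing has $x=x'$, and hence $y=y'$ and $1/y=1+1/x$. So the new crossings contribute nothing to $\theta$, and the coloring restricts to a coloring of $\beta$ in which all six colors are less than $1/4$. By \eqref{pos}, the colors of consecutive edges then differ by a factor less than $5/4$. Any two edges are at most three steps apart, and $(5/4)^3<2$. Thus $\theta=0$, and $1\notin\Theta(\beta')$.
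\end{proof}

\subsection{A Deformation of the Burau Representation}

Let $K$ be a field and let $s,t\in K$ be different from $0$ and $1$. We now take colors in $K$, with the Burau rule
\begin{equation}\label{burau}
(x',y')=(x,y)B,\qquad B=\begin{pmatrix}1-s&s\\1&0\end{pmatrix}.
\end{equation}
At a negative crossing, $x',y'$ denote the top colors and $x,y$ the bottom colors, so that \eqref{burau} still holds. Note that $x+y=x'+y'$, and that \eqref{burau} gives a bijection between the left colors $(x,x')$ and the right colors $(y,y')$.

To a positive colored crossing we assign the following matrix over $K[h]/(h^2)$, placed in the rows and columns of its two positions:
\begin{equation}\label{M}
M=\begin{pmatrix}m_{11}&m_{12}\\m_{21}&m_{22}\end{pmatrix}
=\begin{pmatrix}1-s-hy&\ t\,(s+h(1-s)y')\\ t^{-1}&hy'\end{pmatrix}.
\end{equation}
We have
\begin{equation}\label{dets}
\det M=-s,\qquad\det(1-M)=h(y-y').
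\end{equation}
To a negative crossing we assign $M^{-1}$, and to a virtual crossing its permutation matrix. For a braid word $\beta$ with top colors $e$, let $M(\beta,e)$ be the product of these matrices from top to bottom.

\begin{lem}
The matrix $M(\beta,e)$ depends only on $e$ and on the braid $\beta\in VB_n$.
\end{lem}

\begin{proof}
Only the relation $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ is not immediate. Let $B_i$ be the Burau matrix of $\sigma_i$, and let $e'=eB_i$. Let $N(e)$ be the matrix whose $(j,k)$ entry is $e_k$ for $j<k$ and $0$ otherwise. The matrix $B_iN(e')-N(e)B_i$ vanishes outside the $2\times2$ block at $i,i+1$. Above the block this holds because $e'=eB_i$, to the right of the block because the rows of $B$ sum to $1$, and elsewhere trivially. The block itself is
$$B\begin{pmatrix}0&y'\\0&0\end{pmatrix}-\begin{pmatrix}0&y\\0&0\end{pmatrix}B=\begin{pmatrix}-y&(1-s)y'\\0&y'\end{pmatrix}.$$
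Therefore
$$M(\sigma_i,e)=G(e)\,B_i\,G(e')^{-1},\qquad G(e)=\mathrm{diag}(t^{-1},\dots,t^{-n})\,(1-hN(e)),$$
and the relation follows from the same relation for the $B_i$.
\end{proof}

For a coloring $e$ of $\beta$, put
$$P(\beta,e)=\det(1-M(\beta,e)),\qquad Z(\beta)=P(\beta,0).$$
Clearly $P(\alpha\beta,e)=P(\beta\alpha,e\alpha)$. The quantity $Z$ is a form of the generalized Alexander polynomial of Sawollek \cite{Sa} and of Silver and Williams \cite{SW}, before normalization. The idea of adding a first order term that sees the winding of the strands was suggested by the perturbed Alexander invariant of Bar-Natan and van der Veen \cite{BV}.

\begin{lem}\label{factors}
Under an $L_v$--move each coloring of $\alpha\beta$ extends uniquely, by a color $e_z$, to a coloring of $\alpha w\beta$, and every coloring of $\alpha w\beta$ arises in this way. The value of $P$ is multiplied by the following factor:
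$$\begin{array}{c|c|c|c|c|c}
V&R^+&R^-&L^+&L^-&T_R^{\pm},\ T_L^{\pm}\\ \hline
1&1-he_z&s^{-1}(1-he_z)&s(1+he_z)&1+he_z&1+h(1-s)x
\end{array}$$
In the last column $x$ is the top left color of the positive crossing of $w$. In particular $x=e_z$ for $T_L^+$.
\end{lem}

\begin{proof}
Prescribe the colors entering $w$ at the old positions. We claim that exactly one color at $z$ is reproduced at the bottom of $w$, and that with this color all the others leave $w$ unchanged. For $V$ this is clear, and $e_z$ is the color of the arc that is cut. For a real move it holds because the conditions $x=x'$, $y=y'$ and $y=sx$ are equivalent. For a threaded move, the color at $z$ is reproduced exactly when the two crossings have the same pair of colors on the side of $z$. This happens exactly when they have the same pair on the other side, that is, when the colors at $a$ and $b$ leave as they entered. These two colors then determine $e_z$. The claim follows, and with it the first assertion. We also see that the two crossings of a threaded move carry $M$ and $M^{-1}$ for one and the same $M$.

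Let $W$ be the matrix of the colored word $w$. In the order of the table, its entry $W_{zz}$ is
$$0,\quad m_{22},\quad-m_{11}/s,\quad m_{11},\quad-m_{22}/s,\quad-m_{11}m_{22}/s.$$
Recall that $y'=sx$, that $e_z=y=y'$ for $R^{\eps}$, and that $e_z=x$ and $y=sx$ for $L^{\eps}$. So $1-W_{zz}$ is the factor in the table, and it is a unit. Let $M_\alpha,M_\beta$ be the matrices of the colored braids $\alpha,\beta\in VB_I$. Eliminating the row and the column $z$, we find that the new value of $P$ is
$$(1-W_{zz})\,\det(1-M_\alpha\overline WM_\beta),\qquad\overline W=W_{II}+W_{Iz}(1-W_{zz})^{-1}W_{zI}.$$

It remains to check that $\overline W=1$. For $V$ this is immediate. For a real move the only entry in question is $1-\det(1-M^{\pm1})/(1-W_{zz})$, which is $1$ by \eqref{dets}. In general, $\overline W$ is the map that $W$ induces on row vectors when the entry at $z$ is required to be reproduced. For a threaded move the argument of the first paragraph therefore applies with $M$ in place of $B$. Indeed, since $m_{12}$ and $m_{21}$ are units, $M$ also gives a bijection between left pairs and right pairs.
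\end{proof}

Our test braid is $\beta_0=\sigma_1v_1\in VB_2$. Its colorings are the pairs $(0,y)$, $y\in K$. For these we have
\begin{equation}\label{hopf}
M(\beta_0,e)=\begin{pmatrix}st&1-s-hy\\0&t^{-1}\end{pmatrix},\qquad P(\beta_0,e)=(1-st)(1-t^{-1}).
\end{equation}

\begin{lem}\label{kinks}
Conjugation together with all $L_v$--moves other than $R^-$ and $L^+$ is not complete.
\end{lem}

\begin{proof}
Take $K=\mathbb Q(s,t)$. By Lemma~\ref{factors} these moves preserve $Z$, whereas $L^+$ multiplies it by $s$. By \eqref{hopf}, $Z(\beta_0)\ne0$.
\end{proof}

\begin{lem}\label{except}
The braids $\sigma_1v_1\in VB_2$ and $\sigma_1v_1v_2v_3\in VB_4$ have isotopic closures, but they are not connected by conjugation and the moves $R^+,R^-,T_L^+$.
\end{lem}

\begin{proof}
Take $K=\mathbb F_3(t)$ and $s=2$, and put
$$Q(\beta,e)=\Bigl(1+h\sum_ie_i\Bigr)P(\beta,e).$$
The sum of the colors is the same at every level of a braid, so $Q$ is preserved by conjugation. An $L_v$--move multiplies the first factor by $1+he_z$. By Lemma~\ref{factors}, the moves $R^+$, $R^-$ and $T_L^+$ therefore multiply $Q$ by
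$$1,\qquad s^{-1}\qquad\text{and}\qquad1+h(2-s)e_z=1,$$
respectively. Hence they preserve the following property of $\beta$: \emph{the coefficient of $h$ in $Q(\beta,e)$ vanishes for every coloring $e$.}

By \eqref{hopf}, the first braid has $Q=(1+hy)(1-2t)(1-t^{-1})$, so it lacks the property. The second braid is obtained from the first by two moves $V$ on arcs colored $y$. It has $Q=(1+3hy)(1-2t)(1-t^{-1})$, and $3=0$ in $K$. So it has the property.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{class}, necessity]
We show that if one of the conditions fails, then $S$ together with conjugation is not complete. We use Remark~\ref{sym} throughout. If (a) fails, Lemma~\ref{kinks} or its mirror applies. If (c) fails, Lemma~\ref{except} applies, since the mirror and the reflection permute the four exceptional sets transitively.

Suppose that (a) holds and (b) fails. If $S$ has no threaded move, Lemma~\ref{seifert} applies. Otherwise $S$ has both real and threaded moves, and all of them face the same side. Then Lemma~\ref{positive} or its reflection applies.
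\end{proof}

\begin{cor}\label{minimal}
There are exactly $22$ minimal complete sets of $L_v$--moves. Eight of them have the form $\{R^{\eps},L^{\eps},T\}$, with $T$ any threaded move. Seven have the form $\{R^+,R^-,T_L^{\delta},U\}$, with $U$ either $V$ or a second threaded move. The other seven are the reflections of these.
\end{cor}

\begin{proof}
All these sets are complete, and none contains another. A complete set containing $R^{\eps}$ and $L^{\eps}$ for some $\eps$ contains one of the first eight. In any other complete set, (a) forces the real moves to be exactly $R^+,R^-$ or exactly $L^+,L^-$. Conditions (b) and (c) then show that it contains one of the other fourteen.
\end{proof}

\begin{cor}\label{KLlist}
In the theorem of Kauffman and Lambropoulou one may delete real conjugation together with either $V$ or $T_R^-$. One may not delete both $V$ and $T_R^-$, nor any of $R^+,R^-,T_L^+$, even if conjugation is kept. \qed
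\end{cor}

\subsection{Two Moves are Never Enough}

One might hope to shorten Theorem~\ref{three} by inventing other moves. We show that local ones will not do.

\begin{defn}
A \emph{local move} is a rule for modifying virtual braid diagrams that changes the number of strands by a fixed amount and that, up to detour moves, changes the closed diagram by replacing one fixed oriented tangle diagram with a fixed isotopic one.
\end{defn}

Each of the nine $L_v$--moves is local, and so is each stabilization and each exchange move of Kamada.

\begin{thm}\label{lower}
A collection of local moves that is complete together with conjugation has at least three members.
\end{thm}

\begin{proof}
Take $K=\mathbb Q(s,t)$ and $h=0$. We first extend $Z$ to all diagrams, as in \cite{Sa}. Divide an oriented virtual diagram $D$ into edges by its real crossings and by some marked points, at least one on each component. Let $A$ be the matrix, indexed by the edges, that joins the incoming to the outgoing edges by $M^{\pm1}$ at each real crossing and by $1$ at each marked point. Put $Z(D)=\det(1-A)$. Detour moves do not affect it.

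If a tangle in $D$ has no oriented cycle of edges, eliminating its inner edges replaces it by the product of its matrices and leaves the determinant unchanged. So $Z(D)$ is independent of the marked points, equals $Z(\beta)$ when $D$ is the closure of $\beta$, and is unchanged by the second and third Reidemeister moves of braid type. Up to detour moves, the kinks and the antiparallel bigons are the real and the threaded words of Definition~\ref{moves} with $z$ closed up. The computation of $W_{zz}$ and $\overline W$ in Lemma~\ref{factors} thus shows that the remaining second moves preserve $Z$, and that a first move multiplies $Z$ by a power of $s$ depending only on its type. The remaining third moves are compositions of these moves inside the same disc \cite[Theorem~1.2]{Po}. Consequently a local move multiplies $Z$ by a fixed power of $s$. It also changes the writhe by a fixed amount.

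To a braid $\beta$ whose closure is isotopic to that of $\beta_0$, assign the vector in $\mathbb Z^3$ formed by its number of strands, its writhe, and the integer $d$ such that $Z(\beta)=s^dZ(\beta_0)$. Conjugation preserves this vector, and each local move changes it by plus or minus a fixed vector. The moves $V$, $R^+$ and $L^+$ change it by $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. So the vectors of a complete collection must generate $\mathbb Z^3$.
\end{proof}

\section{Algebraic Markov Equivalence and Kamada's Theorem}

We regard $VB_n$ as contained in $VB_{n+1}$ by adding a strand on the right, and we write $i(\alpha)$ for $\alpha$ with a strand added on the left. The braid $\alpha w\beta$ is conjugate to $\beta\alpha w$, and a virtual conjugation puts $a,b,z$ in any desired places. So, in the presence of conjugation, the moves $V$, $R^{\eps}$, $L^{\eps}$, $T_R^{\delta}$, $T_L^{\delta}$ are equivalent, respectively, to the replacement of $\alpha\in VB_n$ by
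$$\alpha v_n,\qquad\alpha\sigma_n^{\eps},\qquad i(\alpha)\sigma_1^{\eps},\qquad\alpha\sigma_n^{\delta}v_{n-1}\sigma_n^{-\delta},\qquad i(\alpha)\sigma_1^{\delta}v_2\sigma_1^{-\delta}.$$
Theorem~\ref{class} therefore also classifies the sets of these algebraic moves that are complete together with conjugation. For instance, in \cite[Theorem~3]{KL} one may delete either the virtual stabilization or the right threading, but not both. We record one shortest list.

\begin{thm}[Algebraic three--move Markov Theorem]
Two virtual braids have isotopic closures if and only if they are connected by conjugations and the following moves, where $\alpha\in VB_n$:
\begin{itemize}
\item[(i)] Right positive stabilization: $\alpha\sim\alpha\sigma_n$
\item[(ii)] Left positive stabilization: $\alpha\sim i(\alpha)\sigma_1$
\item[(iii)] Right under--threading: $\alpha\sim\alpha\sigma_n^{-1}v_{n-1}\sigma_n$, for $n\ge2$.
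\end{itemize}
None of the three moves can be omitted. \qed
\end{thm}

Kamada's theorem \cite{Ka} states that conjugation, the right stabilizations $\alpha\sim\alpha v_n$ and $\alpha\sim\alpha\sigma_n^{\pm1}$, and the right and left exchange moves
$$\alpha\sigma_n^{-1}\beta\sigma_n\sim\alpha v_n\beta v_n,\qquad i(\alpha)\sigma_1^{-1}i(\beta)\sigma_1\sim i(\alpha)v_1i(\beta)v_1,$$
with $\alpha,\beta\in VB_n$, form a complete collection.

\begin{cor}
The right exchange move can be deleted from Kamada's theorem. The left exchange move cannot.
\end{cor}

\begin{proof}
With $\beta=v_1$, the left exchange move takes $i(\alpha)\sigma_1^{-1}v_2\sigma_1$ to $i(\alpha)v_{13}$, which is obtained from $\alpha$ by $V$. So Kamada's moves other than the right exchange move yield $\{V,R^+,R^-,T_L^-\}$. This set is complete by Theorem~\ref{class}.

In a coloring of $\alpha\sigma_n^{-1}\beta\sigma_n$ by positive reals, statement $(*)$ applies to the two displayed crossings. It shows that the color at position $n$ leaves $\alpha$ as it entered, and likewise for $\beta$, and that there is no other constraint from these crossings. These are exactly the conditions imposed in a coloring of $\alpha v_n\beta v_n$. The contributions of the two crossings to $\theta$ cancel. Thus the right exchange move preserves $\Theta$, and the two braids in the proof of Lemma~\ref{positive} cannot be connected without the left exchange move.
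\end{proof}

\section{Flat Virtuals and Welded Links}

The flat virtual braid group is the quotient of $VB_n$ by the relations $\sigma_i^2=1$. The signs in Definition~\ref{moves} disappear, and five moves $V,R,L,T_R,T_L$ remain. By \cite[Theorem~4]{KL}, flat conjugation together with $V,R,T_R,T_L$ is complete for flat virtual links.

\begin{thm}[Two--move Markov Theorem for flat virtuals]
A set of flat $L_v$--moves is complete, with or without conjugation, if and only if it contains $\{R,T_L\}$ or $\{L,T_R\}$.
\end{thm}

\begin{proof}
Every flat conjugation and every flat $L_v$--move lifts to a move of virtual braids. By Theorem~\ref{class}, the lift is a composition of the moves $R^{\pm},T_L^{\pm}$, and also a composition of the moves $L^{\pm},T_R^{\pm}$. Projecting these compositions proves sufficiency.

A set without $R$ and $L$ preserves the parity of the number of flat crossings, so it is not complete. Any other set containing neither pair lies in $\{V,R,L\}$, $\{V,R,T_R\}$ or $\{V,L,T_L\}$. The invariants $\nu$ and $\Theta$ ignore the signs of the crossings, so they are defined for flat braids. Hence the proofs of Lemmas~\ref{seifert} and \ref{positive}, together with the reflection, exclude these three sets.
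\end{proof}

Finally, the welded braid group is the quotient of $VB_n$ by the relations $v_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_iv_{i+1}$. By \cite[Theorem~6]{KL}, real conjugation together with $V,R^+,R^-$ is complete for welded links. Lemma~\ref{conj} passes to this quotient and gives the following. We do not address whether this last list is minimal.

\begin{cor}
Two welded braids have isotopic closures if and only if they are connected by the moves $V$, $R^+$ and $R^-$. \qed
\end{cor}

\begin{thebibliography}{99}

\bibitem{BV} D. Bar-Natan and R. van der Veen, \emph{A perturbed-Alexander invariant}, arXiv:2206.12298.

\bibitem{BP} P. Bellingeri and L. Paris, \emph{Virtual braids and permutations}, Ann. Inst. Fourier {\bf 70} (2020), 1341--1362.

\bibitem{CDPS} C. Caprau, A. Dirdak, R. Post and E. Sawyer, \emph{Alexander- and Markov-type theorems for virtual trivalent braids}, arXiv:1804.09919.

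\bibitem{Ka} S. Kamada, \emph{Braid presentation of virtual knots and welded knots}, Osaka J. Math. {\bf 44} (2007), 441--458. For the independence results see Propositions 3.3 and 3.5 of arXiv:math/0008092.

\bibitem{KL} L. H. Kauffman and S. Lambropoulou, \emph{Virtual braids and the $L$--move}, J. Knot Theory Ramifications {\bf 15} (2006), 773--811; arXiv:math/0507035.

\bibitem{LR} S. Lambropoulou and C. P. Rourke, \emph{Markov's theorem in $3$--manifolds}, Topology Appl. {\bf 78} (1997), 95--122.

\bibitem{MW} V. O. Manturov and H. Wang, \emph{Markov theorem for free links}, arXiv:1112.4061.

\bibitem{Po} M. Polyak, \emph{Minimal generating sets of Reidemeister moves}, Quantum Topol. {\bf 1} (2010), 399--411; arXiv:0908.3127.

\bibitem{Ru1} W. Rump, \emph{A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation}, Adv. Math. {\bf 193} (2005), 40--55.

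\bibitem{Ru2} W. Rump, \emph{Braces, radical rings, and the quantum Yang--Baxter equation}, J. Algebra {\bf 307} (2007), 153--170.

\bibitem{Sa} J. Sawollek, \emph{On Alexander--Conway polynomials for virtual knots and links}, arXiv:math/9912173.

\bibitem{SW} D. S. Silver and S. G. Williams, \emph{Alexander groups and virtual links}, J. Knot Theory Ramifications {\bf 10} (2001), 151--160.

\bibitem{XD} S. Xue and Q. Deng, \emph{Twisted braids}, arXiv:2405.16199.

\end{thebibliography}

\end{document}
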